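\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thmA}{Theorem~A}

\newcommand{\reals}{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}

\title[Convergence of flows with surgery]{Convergence of flows with surgery\\ by one touching ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lauer and Head proved that the Huisken--Sinestrari mean curvature flow
with surgery tends to level set flow as the surgery parameter $H$ tends to
infinity. We give a simpler proof, in which the shape of the necks plays
no role. A single comparison with an inscribed ball deals with the cutting
of necks and the discarding of components at the same time.
\end{abstract}

\maketitle

\section*{Introduction}

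The flow with surgery of Huisken and Sinestrari~\cite{HS} starts from a
closed two-convex hypersurface in $\reals^{n+1}$, $n\geq 3$, and involves a
large parameter $H$. Lauer~\cite{L13} and, independently, Head~\cite{He13}
identified its limit as $H\to\infty$. The purpose of this note is to
simplify the proof of their result.

A family of hypersurfaces moves by mean curvature flow if its velocity is
its mean curvature vector. Convex hypersurfaces contract smoothly to
points~\cite{Hu84}, but others may pinch off along a neck~\cite{G89}. Level
set flow~\cite{CGG91,ES91} passes through such singularities canonically.
The flow with surgery avoids them: whenever the mean curvature reaches $H$,
some necks are replaced by caps and some components are thrown away. The
two are related as follows.

\begin{thmA}
The Huisken--Sinestrari flows with surgery of a fixed embedded two-convex
hypersurface tend to its level set flow as $H\to\infty$.
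\end{thmA}

Lauer's proof uses the level set flow, shifted in time, as an inner barrier.
Its main step is to show that a ball of definite size survives every
surgery, and this takes two arguments. The first uses the geometry of a long
thin neck to keep the ball away from the solid tube in which the cut is
made. The second bounds the mean curvature at a point touched by an
inscribed ball, and so keeps the ball out of the discarded components. The
method was adapted to other surgeries in \cite[Prop.~1.27]{HK17},
\cite{M17} and \cite{DH22}. The shortest version that we know is
Haslhofer's \cite[Prop.~3.1]{Ha23}, which follows the same plan.

We keep Lauer's barrier and his touching ball, and observe that the first
argument is unnecessary. Since the cuts are made near the boundary, they
can cost the ball at most half of its radius. The largest concentric ball
that remains is then too big to touch a cap or a discarded component. So it
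touches the old boundary, and no radius was lost at all. This needs no
parametrization of the necks, no comparison with a standard tube and no
division into cases. The rest of the proof is one induction, which gives
the inner and outer bounds together.

\section{Level set flow and flow with surgery}

This section fixes notation and states the results that we quote. A
\emph{domain} is a compact region of $\reals^{n+1}$ with smooth embedded
boundary, possibly disconnected or empty. We write $\kappa$ for the mean
curvature of its boundary, with the convention that $\kappa=n/d$ for a ball
of radius $d$. The boundary is \emph{two-convex} if the two smallest
principal curvatures have nonnegative sum; in that case $\kappa\geq0$.

\begin{defn}[Level set flow, \cite{I94}]
A family of sets $\{A_t\}_{t\geq0}$ with closed space-time track is a
\emph{weak set flow} if every smooth compact mean curvature flow that is
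disjoint from it at one time stays disjoint from it afterwards. The
\emph{level set flow} $\Phi_t(A)$ of a compact set $A$ is the largest weak
set flow with $A_0=A$.
\end{defn}

We use three standard properties (see \cite{CGG91,ES91,I94,W00}).
\begin{itemize}
\item[(L1)] If $A\subset B$, then $\Phi_t(A)\subset\Phi_t(B)$.
\item[(L2)] $\Phi_s(\Phi_t(A)+v)=\Phi_{s+t}(A)+v$ for $s,t\geq0$ and
$v\in\reals^{n+1}$.
\item[(L3)] If the boundaries of domains $D_t$, $a\leq t\leq b$, move
smoothly by mean curvature, then $D_t=\Phi_{t-a}(D_a)$.
\end{itemize}
For the initial domain $K$ we put $K_t=\Phi_t(K)$ and
$\widehat K=\bigcup_{t\geq0}K_t\times\{t\}$.

\begin{defn}[Surgery at scale $r$]\label{surgery}
A \emph{flow with surgery} starting from $K$ is a family of domains $D_t$,
$t\geq0$, with $D_0=K$, whose boundaries move smoothly by mean curvature
except at finitely many positive times. At each of these times the smooth
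flow arrives at a domain $D^-$ and restarts from a domain $D^+$, obtained in
two steps:
\[
D^-\supset D^\sharp\supset D^+ .
\]
The first step cuts $D^-$ down to a domain $D^\sharp$, and we call the new
boundary $\partial D^\sharp\setminus\partial D^-$ the \emph{caps}. The
second discards some components of $D^\sharp$. The flow has \emph{scale $r$}
if at each surgery time:
\begin{itemize}
\item[(S1)] every point of $D^-\setminus D^\sharp$ is at distance less than
$r$ from $\partial D^-$;
\item[(S2)] $\kappa>n/r$ on the caps and on the boundaries of the discarded
components.
\end{itemize}
\end{defn}

Let $n\geq3$ and let $\partial K$ be two-convex. For all large $H$ (called
$H_3$ in \cite{HS}), Huisken and Sinestrari construct a flow with surgery
starting from $K$. It has scale
\begin{equation}\label{scale}
r=C/H,\qquad\text{with $C$ independent of $H$.}
\end{equation}
This is read off from their construction. Surgery is performed at the radius
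$r_0=(n-1)/H_1$, where $H_1$ is a fixed multiple of $H$. Each cut removes a
set of diameter at most a fixed multiple of $r_0$, adjoining the old
boundary, and leaves the boundary embedded \cite[\S3, Thm.~3.26]{HS}. This is
(S1). The caps are small $C^2$ perturbations of a fixed model with
$\kappa>0$, scaled by $r_0$ \cite[\S3]{HS}, and the algorithm discards only
components on which $\kappa$ is at least a fixed multiple of $H_1$
\cite[\S8]{HS}. This is (S2). Both conditions persist when $r$ is increased,
so one constant $C$ serves for both.

These facts are also used in \cite{L13}, where the bound on the caps enters
because the discarded components carry caps. We need nothing else from
\cite{HS}.

We denote by $K_H\subset\reals^{n+2}$ the space-time track of the domains
$D_t$ in the Huisken--Sinestrari flow. Its slice at a surgery time is taken
to be $D^-$, so that $K_H$ is closed.

\section{Convergence}

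Here is the precise form of the theorem.

\begin{thmA}
Let $n\geq3$, and let $K\subset\reals^{n+1}$ be a compact domain with smooth
embedded two-convex boundary. Then $K_H\to\widehat K$ in the Hausdorff
distance on $\reals^{n+2}$ as $H\to\infty$.
\end{thmA}

The following lemma takes the place of \cite[Lemma~2.2]{L13}. We write
$B_d(x)$ for the closed ball of radius $d$ about $x$.

\begin{lem}\label{ball}
In a surgery at scale $r$, if $B_{2r}(x)\subset D^-$, then
$B_{2r}(x)\subset D^+$.
\end{lem}

\begin{proof}
Let $B_d(x)$ be the largest ball about $x$ in $D^\sharp$. By (S1), it exists
and $d\geq r$. It touches $\partial D^\sharp$ from inside at some point $y$,
so
\[
\kappa(y)\leq n/d\leq n/r .
\]
By (S2), the point $y$ belongs to $\partial D^-$ and to a component of
$D^\sharp$ that is kept. Hence $d=|x-y|\geq2r$, and $B_d(x)$, being
connected, lies in $D^+$.
\end{proof}

\begin{proof}[Proof of Theorem A]
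Fix any $\tau>0$ smaller than the first singular time of $\partial K$. By
(L3), $K_t$ is the smooth flow for $t\leq\tau$. Since $\kappa\geq0$
initially, the strong maximum principle for
$\partial_t\kappa=\Delta\kappa+|A|^2\kappa$ gives $\kappa>0$ for
$0<t\leq\tau$. Thus $K_t\subset K$ for $t\leq\tau$, and $K_\tau$ lies in the
interior of $K$. Let $H$ be so large that the scale $r$ in \eqref{scale}
satisfies $2r\leq\operatorname{dist}(K_\tau,\partial K)$.

\smallskip
\noindent{\bf Claim.} For all $t\geq0$, both before and after any surgery,
\begin{equation}\label{sandwich}
K_{t+\tau}+v\ \subset\ D_t\ \subset\ K_t
\qquad\text{whenever } |v|\leq2r .
\end{equation}

This holds at $t=0$ by the choice of $H$. While the flow is smooth,
(L2) and (L3) say that all three sets evolve by $\Phi$, so (L1) preserves
both inclusions. At a surgery, Lemma~\ref{ball}, applied to each
$x\in K_{t+\tau}$, preserves the first inclusion, and $D^+\subset D^-$
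preserves the second. The claim follows by induction over the surgery times.

\smallskip
The second inclusion in \eqref{sandwich} gives $K_H\subset\widehat K$.
Conversely, let $(x,t)\in\widehat K$. If $t\geq\tau$, the first inclusion
with $v=0$ gives $(x,t-\tau)\in K_H$. If $t<\tau$, then $x\in K$, so
$(x,0)\in K_H$. The Hausdorff distance between $K_H$ and $\widehat K$ is
therefore at most $\tau$ for all large $H$. As $\tau$ can be arbitrarily
small, the theorem follows.
\end{proof}

\begin{rem}
Two-convexity and the restriction $n\geq3$ served only to provide the flows
of \cite{HS} and the inequality $\kappa\geq0$. The same proof shows that any
sequence of flows with surgery in the sense of Definition~\ref{surgery},
starting from a fixed mean convex domain and with scales tending to zero,
converges to level set flow. The cuts may have any shape and any topology.
\end{rem}

\end{document}
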